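\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\d{\,{\rm d}}
\def\Ran{{\rm Ran}\,}
\def\dist{{\rm dist}}
\def\one{\mathbf 1}
\def\cF{\mathscr F}
\def\Hd{\mathscr H}
\def\t{{\scriptscriptstyle\#}}
\def\slim{\mathop{\mbox{\rm s-lim}}}
\def\Pc{P_{\rm c}}
\newcommand{\mn}[1]{\|#1\|_\Phi}

\begin{document}

\title{On Schr\"odinger operators with complex potentials of inverse square size on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider closed realizations on $L^2(\R_+)$ of
\[
-\partial_x^2+V(x),\qquad \sup_{r>0}\ r\int_r^\infty|V(x)|\d x<\infty,
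\]
with complex $V$. The boundary condition is given by a solution of zero energy which satisfies a reverse doubling inequality. This class contains the solvable operators $H_m$, $H_{m,\kappa}$ and $H_0^\nu$, which Derezi\'nski and Richard diagonalized outside an exceptional set of parameters.

We extend their diagonalization and scattering theory to the whole class, and we replace their sufficient condition by a necessary and sufficient one. We find the norm of the resolvent up to constant factors, and we characterize the operators which are similar to normal ones and those which have a complete system of eigenfunctions. Resonances at zero energy and infinitely many eigenvalues are allowed.

We also treat the exceptional case. For finitely many spectral singularities of finite order we obtain the exact rate of growth of the evolution in each direction of time, and we decide which M{\o}ller operators exist.
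\end{abstract}

\tableofcontents

\section{Introduction}

The differential expression
\begin{equation}\label{bessel}
-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}
\end{equation}
has many closed realizations on $L^2(\R_+)$. The homogeneous ones, $H_m$ with $\Re m>-1$, come from \cite{BDG}. The families $H_{m,\kappa}$ and $H_0^\nu$, with $|\Re m|<1$, were analyzed by Derezi\'nski and Richard \cite{DR}. For parameters which are not \emph{exceptional}, they constructed bounded \emph{generalized Hankel transformations} $\cF^\pm$, proved that these diagonalize the operator on the range of the projection $\cF^\pm\cF^{\mp\t}$, and obtained the M{\o}ller operators. Their proofs rest on identities for Bessel functions and the Gamma function. They left the exceptional case open, and they did not address whether this projection and the eigenprojections add up to the identity.

We show that exact solvability is not needed. Two inequalities suffice, both invariant under dilations:
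\[
\int_r^\infty|V|\d x\le\frac Cr,\qquad \int_0^r|u_0|^2\d x\le C\int_r^{2r}|u_0|^2\d x\qquad(r>0).
\]
Here $V$ is the potential and $u_0$ is the solution of zero energy which defines the boundary condition. For $H_m$ the second inequality means exactly $\Re m>-1$. Both hold, for every boundary condition, whenever $x^2V(x)+\frac14$ has limits $m_0^2$ at $0$ and $m_\infty^2$ at infinity with $|\Re m_0|,|\Re m_\infty|<1$. The limits may differ and no rate of convergence is required. There are also examples with no limits.

Let $H$ be such an operator and $F$ its Jost function. We call $H$ exceptional if the scattering matrix $F(-k)/F(k)$ is unbounded on $\R\setminus\{0\}$. For the operators of \cite{DR} this agrees with the original notion. Our main result, Theorem \ref{main}, says that $H$ is not exceptional if and only if both $\cF^\pm$ are bounded, and if and only if $H$ is similar to the direct sum of the Dirichlet Laplacian and an operator without positive spectrum. The eigenfunction expansion is then complete, and its discrete part converges unconditionally in blocks of bounded size. A two-sided bound on the resolvent (Theorem \ref{res}) leads to a criterion for similarity to a normal operator (Theorem \ref{normal}).

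Exceptional operators are included in the remaining results. The eigenfunctions are complete if and only if $F$ has no singular inner factor (Theorem \ref{complete}). For operators of \emph{finite type}, a zero of $F$ of order $n$ on the real line produces growth of the evolution like $|t|^n$ in one direction of time and none in the other (Theorem \ref{growth}). This decides the existence of each M{\o}ller operator (Theorem \ref{moller}). Theorem \ref{solvable} gives the consequences for all $H_{m,\kappa}$ and $H_0^\nu$.

Let us compare this with earlier work. Inoue and Richard \cite{IR} returned to the exceptional parameters of \cite{DR} and studied the spectral singularities and the scattering theory of these explicit operators. Derezi\'nski and Faupin \cite{DF} added to \eqref{bessel} a complex potential $Q$, with $xQ$ integrable near $0$ and $Q$ integrable near infinity. They constructed the closed realizations, the Jost functions and the resolvents, but not a diagonalization. Their condition at infinity is weaker than ours.

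For the Dirichlet condition, similarity to the Laplacian was proved by Kato \cite{K} when $\int x|V|<1$. Stepin \cite{S2} obtained complete wave operators for bounded $V$ with $\int x|V|<\infty$, when the Jost function has no real zeros. That hypothesis on $V$ excludes inverse square potentials, and only finitely many eigenvalues occur. Expansions with spectral singularities go back to Naimark, see \cite{N}. Faupin and Frantz \cite{FFz} proved an abstract spectral decomposition for relatively compact perturbations with finitely many eigenvalues and spectral singularities.

Several of our statements have prototypes for dissipative operators. The role of the singular inner factor is familiar from the functional model \cite{SF}, and was used for the Jost function in \cite{S1}. The resolvent test for similarity to a normal operator was established for contractions with finite defects by Benamara and Nikolski \cite{BN}. Spectral singularities were related to the growth of the evolution by Naboko and Romanov \cite{NR}, and to asymptotic completeness by Faupin and Fr\"ohlich \cite{FFr}. Our operators are in general not dissipative, and we do not use these results. The proofs rely on estimates of solutions which are uniform over all scales, and on classical facts about Hardy spaces.

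We do not treat an eigenvalue at $0$, which the second inequality excludes, nor potentials with slower decay.

\section{Potentials of inverse square size}

\subsection{Notation}

We write $\R_+=]0,\infty[$, $\R^\times=\R\setminus\{0\}$, $\C^\times=\C\setminus\{0\}$, $\Pi=\{\Im k>0\}$ and $\Pi^\times=\Pi\cup\R^\times$. On $L^2=L^2(\R_+)$ we use the bilinear form $\langle f|g\rangle=\int fg$, and $T^\t$ is the transpose of $T$ for this form. Multiplication by the variable is denoted by $X$, the Dirichlet Laplacian by $H_{\rm D}$, and the unitary sine transformation by $\cF_{\rm D}$. Functions are identified with multiplication operators.

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to positive constants. We set
\[
W_x(f,g)=f(x)g'(x)-f'(x)g(x),\qquad [f]_x=\big(|f(x)|^2+|xf'(x)|^2\big)^{1/2},
\]
and drop $x$ from the Wronskian when it is constant. If $[f]_x\neq0$, then
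\begin{equation}\label{wr}
x|W_x(f,g)|=[f]_x\,\min_{\alpha\in\C}\,[g-\alpha f]_x\le[f]_x[g]_x .
\end{equation}

The Hardy spaces of $\Pi$ are denoted by $\Hd^p$. Besides the canonical factorization and the Blaschke condition, we use the following facts \cite[Chap.~II]{G}. The quotient of a function in $\Hd^2$ by an outer function belongs to $\Hd^2$ if its boundary values are in $L^2(\R)$ (Smirnov's theorem). If a function in $\Hd^2$ or $\Hd^\infty$ extends continuously and without zeros to an open interval, then its singular measure does not charge this interval. Restriction to a half-circle centered on $\R$ is bounded from $\Hd^2$ to $L^2$ of the arc length.

\subsection{Admissible pairs}

Let $V\in L^1_{\rm loc}(\R_+)$ be complex, let $L=-\partial_x^2+V$, and let $u_0\ne0$ solve $Lu_0=0$. The pair $(V,u_0)$ is called \emph{admissible} if for some $C$ and all $r>0$
\begin{align}
r\int_r^\infty|V|\d x&\le C,\label{A}\\
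\int_0^r|u_0|^2\d x&\le C\int_r^{2r}|u_0|^2\d x.\label{B}
\end{align}
We put $\rho(x)=[u_0]_x$.

\begin{lemma}\label{local}
Assume \eqref{A}.
\begin{enumerate}
\item[(i)] Fix $M$. If $Lf=k^2f$ and $|k|x\le M$, then $[f]_y\asymp[f]_x$ for $\frac x2\le y\le2x$.
\item[(ii)] Condition \eqref{B} holds if and only if for some $a\in]0,\frac12[$
\begin{equation}\label{B2}
\rho(x)\lesssim(y/x)^a\rho(y),\qquad0<x\le y.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $Y=(f,xf')$ satisfies
\begin{equation}\label{system}
xY'=\begin{pmatrix}0&1\\x^2(V-k^2)&1\end{pmatrix}Y,
\end{equation}
so (i) follows from Gronwall's inequality.

Let $\mu=\max_{[r,2r]}|u_0|$. On $[r,2r]$ the mean of $u_0'$ has modulus at most $2\mu/r$, and the variation of $u_0'$ is at most $C\mu/r$. Hence $|u_0'|\lesssim\mu/r$ there. It follows that $\mu\asymp\rho(r)$ and $\int_r^{2r}|u_0|^2\asymp r\rho(r)^2$. Thus \eqref{B2} implies \eqref{B}. Conversely, under \eqref{B} the function $I(r)=\int_0^r|u_0|^2$ satisfies $I(r)\asymp r\rho(r)^2$ and $I(2r)\ge(1+C^{-1})I(r)$. Iteration gives \eqref{B2}.
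\end{proof}

From now on the pair is admissible. Then $u_0$ is square integrable near $0$, but not on $\R_+$. We define $H$ as the restriction of $L$ to
\[
\mathcal D(H)=\big\{f\in L^2\mid f,f'\in AC_{\rm loc}(\R_+),\ Lf\in L^2,\ \lim_{x\to0}W_x(u_0,f)=0\big\}.
\]
The limit equals $W_1(u_0,f)+\int_0^1u_0Lf$. It is therefore continuous in the graph norm, and $H$ is closed.

\subsection{The Jost function}

Throughout the paper we use the abbreviations
\[
r=\frac1{|k|},\qquad\omega(s)=\max(1,s^{-a}),\qquad\theta(s)=\min(s^{-a},s^{-1}).
\]
The next statement is proved in Appendix \ref{app}. Its constants depend only on $C$ and on an arbitrary fixed $M\ge1$.

\begin{proposition}\label{sol}
The equation $Lf=k^2f$ has a solution $u(x,k)$, entire in $k^2$, and a solution $w(x,k)$, continuous in $k\in\Pi^\times$ and holomorphic in $\Pi$, such that
\begin{align}
&[u-u_0]_x\lesssim|kx|^2\rho(x),\qquad[u]_x\asymp\rho(x),&&x\le Mr,\label{u}\\
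&|\e^{-\i kx}w-1|+|(\i k)^{-1}\e^{-\i kx}w'-1|\lesssim|kx|^{-1},&&x\ge r/M,\label{w}\\
&[w]_r\asymp1,\qquad\rho(x)[w]_x\lesssim\rho(r)|kx|^{-2a},&&x\le r.\label{w0}
\end{align}
For $k\in\Pi^\times$, every solution $g$ satisfies
\begin{equation}\label{g}
|g(x)|\lesssim[g]_r\,\e^{x\Im k},\qquad x\ge r.
\end{equation}
For $k\in\Pi$, only the multiples of $w$ are square integrable near infinity. The functions $w(1,\cdot)$ and $w'(1,\cdot)$ are H\"older continuous of order $\frac12$ on $\Pi^\times\cap\{M^{-1}\le|k|\le M\}$.
\end{proposition}

By treating separately the three possible positions of $r$, and using \eqref{B2}, we deduce for $y\le x$
\begin{equation}\label{uw}
|u(y,k)w(x,k)|\lesssim\rho(r)\,\omega(|k|x)\,\omega(|k|y)\,\e^{-(x-y)\Im k}.
\end{equation}
The \emph{Jost function} and its normalized modulus are
\[
F(k)=W(w,u),\qquad d(k)=\frac{|F(k)|}{N(|k|)},\qquad\hbox{where }N(s)=s\rho(1/s).
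\]
From \eqref{wr}, \eqref{u} and \eqref{w0} we get $d\lesssim1$ and
\begin{equation}\label{Flim}
|F(k)-W_x(w,u_0)|\lesssim N(|k|)\,|kx|^{1-2a},\qquad x\le r.
\end{equation}
For $k\in\R^\times$ we have $W\big(w(\cdot,k),w(\cdot,-k)\big)=-2\i k$, and hence
\begin{equation}\label{split}
2\i k\,u(x,k)=F(-k)w(x,k)-F(k)w(x,-k).
\end{equation}
Applying $[\,\cdot\,]_r$ to both sides, we obtain
\begin{equation}\label{dd}
d(k)+d(-k)\asymp1,\qquad k\in\R^\times.
\end{equation}

If $k\in\R^\times$ and $F(k)=0$, then $k^2$ is called a \emph{spectral singularity}. We say that $H$ is \emph{exceptional} if $\inf_{\R^\times}d=0$. By \eqref{dd}, this means that $S(k)=F(-k)/F(k)$ is unbounded on $\R^\times$.

\begin{lemma}\label{compact}
The family $F_s(k)=F(sk)/N(s)$, $s>0$, is relatively compact for locally uniform convergence on $\Pi^\times$, and its closure does not contain the zero function. There are two sequences in $\i\R_+$, tending to $0$ and to $\infty$, along which $d\gtrsim1$.
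\end{lemma}

\begin{proof}
The function $F_s$ is the Jost function of the pair
\begin{equation}\label{scaled}
V_s(x)=s^{-2}V(x/s),\qquad u_{0,s}(x)=u_0(x/s)/\rho(1/s).
\end{equation}
These pairs are admissible with the same $C$, and $[u_{0,s}]_1=1$. We evaluate the Wronskian at $x=1$ and apply Proposition \ref{sol}, Cauchy's estimates and the Arzel\`a--Ascoli theorem. By \eqref{dd}, each limit $F_*$ satisfies $|F_*(1)|+|F_*(-1)|>0$. Being holomorphic in $\Pi$, it is nonzero at some point of $\i\R_+$. Limits with $s\to0$ and $s\to\infty$ give the two sequences.
\end{proof}

Call a function \emph{tempered} if it is $O(|k|^l+|k|^{-l})$ for some $l$. By Lemma \ref{local}(i), $N(|k|)^{\pm1}$ are tempered. We fix the outer function $q(k)=\big(k/(k+\i)^2\big)^l$, with $l$ sufficiently large. Then $N(|k|)\gtrsim|q(k)|$, and $qF\in\Hd^\infty$ has a canonical factorization
\[
qF=\mathsf B\,\Theta\,\mathsf O
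\]
into a Blaschke product, a singular inner function and an outer function. In particular, the real zeros of $F$ form a null set. We call $\Theta$ the \emph{singular inner factor} of $F$. Its measure has no atom at $0$ or $\infty$, since an atom would force exponential decay along a sequence of Lemma \ref{compact}. Thus this measure is carried by the zeros of $F$ in $\R^\times$.

\section{Resolvent and point spectrum}

The function $d$ determines the size of $R(z)=(H-z)^{-1}$ on the whole resolvent set.

\begin{theorem}\label{res}
One has $\sigma_{\rm p}(H)=\{k^2\mid k\in\Pi,\ F(k)=0\}$ and $\sigma(H)=[0,\infty[\,\cup\,\sigma_{\rm p}(H)$. The algebraic multiplicity of an eigenvalue is at most the order of the zero. For the other $k\in\Pi$, the resolvent has the kernel
\begin{equation}\label{kernel}
R(k^2;x,y)=\frac{u(\min(x,y),k)\,w(\max(x,y),k)}{F(k)},
\end{equation}
and
\begin{equation}\label{twosided}
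\|R(k^2)\|\asymp\frac1{d(k)\,\dist(k^2,[0,\infty[)}.
\end{equation}
\end{theorem}

\begin{proof}
Note that $\dist(k^2,[0,\infty[)\asymp|k|\Im k$. Write $\omega(|k|x)\le1+\omega_0(x)$, where $\omega_0=|kx|^{-a}\one_{]0,r]}$ and $\|\omega_0\|^2\lesssim r\le1/\Im k$. By \eqref{uw}, $|k|d(k)$ times the kernel \eqref{kernel} is dominated by a convolution kernel and three Hilbert--Schmidt kernels, all of norm $\lesssim1/\Im k$. So \eqref{kernel} defines an operator $R$ obeying the upper bound in \eqref{twosided}.

By \eqref{u}, $|W_x(u_0,u)|\lesssim|k|^2x\rho(x)^2\to0$ as $x\to0$. Hence $Rf\in\mathcal D(H)$ and $(H-k^2)Rf=f$ for $f\in C_{\rm c}(\R_+)$, and then for all $f$ since $H$ is closed. An eigenfunction for $k^2$ is a multiple of $w$. By \eqref{Flim}, $w$ satisfies the boundary condition only if $F(k)=0$. In that case it is proportional to $u$ and is indeed an eigenfunction. The upper bound shows that the resolvent then has a pole of order at most that of the zero. As the eigenspace has dimension one, this bounds the multiplicity.

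There is no eigenvalue in $[0,\infty[$, by \eqref{w} and because $u_0\notin L^2$. For $k>0$ and $0\neq\chi\in C_{\rm c}^\infty(\R_+)$, the functions $n^{-1/2}\chi(x/n)w(x,k)$ form a Weyl sequence. Thus $[0,\infty[\,\subset\sigma(H)$, and so $\|R(k^2)\|\gtrsim(|k|\Im k)^{-1}$.

To improve this lower bound, choose $\alpha$ minimizing $[u-\alpha w]_r$. By \eqref{wr}, $[u-\alpha w]_r\asymp r|F|$, whence $\rho(r)\lesssim|\alpha|+r|F|$. By \eqref{w} and \eqref{g},
\[
R(k^2;x,y)=\frac\alpha Fw(x)w(y)+O\big(r\e^{-|x-y|\Im k}\big),\qquad x,y\ge r,
\]
and $\int_r^\infty|w|^2\gtrsim1/\Im k$. Consequently
\[
\frac1{d(k)|k|\Im k}=\frac{\rho(r)}{|F|\Im k}\lesssim\frac{|\alpha|}{|F|\Im k}+\frac r{\Im k}\lesssim\|R(k^2)\|+\frac r{\Im k}\lesssim\|R(k^2)\|.\qedhere
\]
\end{proof}

In particular $R(z)^\t=R(z)$. Hence $H$ is densely defined, and its Riesz projections equal their transposes.

\section{Continuous spectrum}

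\subsection{Generalized Hankel transform}

For $k>0$ let
\[
\phi_\pm(k)=\frac{F(\pm k)}{N(k)},\qquad\Phi(x,k)=\sqrt{\frac2\pi}\,\frac{u(x,k)}{\rho(1/k)}.
\]
With this normalization the eigenfunctions define a bounded operator even in the exceptional case.

\begin{proposition}\label{Phi}
The kernel $\Phi(x,k)$ defines a bounded operator on $L^2$, and
\begin{align}
&\slim_{t\to\pm\infty}\,(\Phi-\cF_{\rm D}\phi_\mp)\e^{-\i tX^2}=0,\label{prop}\\
&R(z)\Phi=\Phi(X^2-z)^{-1},\qquad z\notin\sigma(H),\label{inter}\\
&\Phi^\t\Phi=\phi_+\phi_-.\label{orth}
\end{align}
\end{proposition}

\begin{proof}
Let $E_\pm$ be the bounded operators with kernels $(2\pi)^{-1/2}\e^{\pm\i kx}$. We use \eqref{split} and \eqref{w} for $kx\ge1$, and \eqref{u} and \eqref{B2} for $kx\le1$. This gives
\[
\Phi=-\i(E_+\phi_--E_-\phi_+)+K,\qquad|K(x,k)|\lesssim\theta(kx).
\]
Since $\int_0^\infty\theta(s)s^{-1/2}\d s<\infty$, the kernel $\theta(kx)$ is bounded on $L^2$, by Schur's test with the weight $x^{-1/2}$. So $\Phi$ is bounded.

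For compact $I\subset\R_+$ the operator $K\one_I$ is Hilbert--Schmidt. Hence $K\e^{-\i tX^2}\to0$ strongly. For $g\in C_{\rm c}^\infty(\R_+)$ and $\pm t>0$, an integration by parts gives $|E_\mp\e^{-\i tX^2}g(x)|\lesssim(x+|t|)^{-1}$. Hence $E_\mp\e^{-\i tX^2}\to0$ strongly as $t\to\pm\infty$. As $\cF_{\rm D}=-\i(E_+-E_-)$, we get \eqref{prop}.

For $g\in C_{\rm c}(\R_+)$ we have $L\Phi g=\Phi X^2g$, and $\Phi g$ satisfies the boundary condition by \eqref{u}. This proves \eqref{inter}. By \eqref{inter} and its transpose, $\Phi^\t\Phi$ commutes with $(X^2-z)^{-1}$ for some $z<0$, and therefore with $\e^{\i tX^2}$. Thus
\[
\langle f|\Phi^\t\Phi g\rangle=\langle\Phi\e^{\i tX^2}f|\Phi\e^{-\i tX^2}g\rangle .
\]
By \eqref{prop}, the right side tends to $\langle\phi_+f|\phi_-g\rangle$ as $t\to+\infty$.
\end{proof}

The \emph{generalized Hankel transformations} are the densely defined operators
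\[
\cF^\pm=\Phi\,\phi_\mp^{-1},\qquad\cF^\pm(x,k)=\sqrt{\frac2\pi}\,\frac{k\,u(x,k)}{F(\mp k)}.
\]
For the operators of \cite{DR} they coincide with the transformations of that paper, up to constant phases.

\begin{lemma}\label{bounded}
$\cF^\pm$ is bounded if and only if $\inf_{k>0}d(\mp k)>0$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Suppose that $\|\Phi g\|\lesssim\|\phi_\mp g\|$ for all $g$. Replace $g$ by $\e^{-\i tX^2}g$ and let $t\to\mp\infty$. By \eqref{prop}, $\|\phi_\pm g\|\lesssim\|\phi_\mp g\|$. So $|\phi_\pm|\lesssim|\phi_\mp|$, and we conclude by \eqref{dd}.
\end{proof}

\subsection{Boundary value of the resolvent and completeness}

We say that the eigenfunctions of $H$ are \emph{complete} if $\Ran\Phi$ and the root vectors of $H$ span a dense subspace of $L^2$.

\begin{theorem}\label{complete}
The eigenfunctions of $H$ are complete if and only if the singular inner factor $\Theta$ is constant.
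\end{theorem}

The proof depends on the boundary behavior of the resolvent.

\begin{lemma}\label{hardy}
Fix $g\in C_{\rm c}(\R_+)$, and for $f\in L^2$ put $h(k)=\langle R(k^2)f|g\rangle$. Then $f\mapsto qFh$ is bounded from $L^2$ to $\Hd^2$. For almost all $k>0$ the boundary values satisfy
\begin{equation}\label{jump}
h(k)-h(-k)=\frac{\pi\i}k\,\frac{(\Phi^\t f)(k)\,(\Phi^\t g)(k)}{\phi_+(k)\phi_-(k)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ vanish on $[b,\infty[$. By \eqref{uw}, the contribution of $f\one_{]0,b]}$ to $Fh$ is at most $\|f\|$ times a tempered function. The remaining contribution is
\[
\Big(\e^{\i kb}\int_0^bug\d x\Big)\Big(\int_b^\infty\e^{\i k(x-b)}f\d x+\e^{-\i kb}\int_b^\infty(w-\e^{\i kx})f\d x\Big).
\]
The first factor is tempered by \eqref{u} and \eqref{g}. In the second factor, the first term has $\Hd^2$ norm $\lesssim\|f\|$. The second term is at most $\|f\|$ times a tempered function, by \eqref{w} and \eqref{w0}. The exponents do not depend on $g$, so the first claim holds once the exponent in $q$ is large enough.

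For $f\in C_{\rm c}(\R_+)$, \eqref{jump} follows from \eqref{kernel} and \eqref{split}. After multiplication by $F(k)F(-k)$, both sides are continuous functions of $f\in L^2$ with values in $L^2_{\rm loc}(\R_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Let $\Theta$ be constant, and let $\langle f|\cdot\rangle$ vanish on $\Ran\Phi$ and on all root vectors. Then $\Phi^\t f=0$, and all Riesz projections annihilate $f$. Hence, for any $g\in C_{\rm c}(\R_+)$, the function $h$ is holomorphic in $\Pi$ and its boundary values are even. Dividing $qFh$ by $\mathsf B$, we see that $\mathsf Oh\in\Hd^2$. On the real line, \eqref{dd} gives
\[
|q^2h|(k)\lesssim|qFh|(k)+|qFh|(-k).
\]
By Smirnov's theorem, $q^2h\in\Hd^2$.

Extend $h$ to the lower half-plane as an even function. Its limits on $\R^\times$ from above and from below exist in $L^2_{\rm loc}$ and agree. By Morera's theorem, $h$ is holomorphic on $\C^\times$. The mean value inequality on the disc of center $k$ and radius $|k|/2$, together with $q^2h\in\Hd^2$, shows that $h$ is tempered. So $h$ is a Laurent polynomial. By \eqref{twosided}, $|h(k)|\lesssim|k|^{-2}$ along both sequences of Lemma \ref{compact}. Therefore $k^2h(k)$ is constant.

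As $g$ was arbitrary, $v=zR(z)f$ does not depend on $z$. The identity $Hv=z(v+f)$ then yields $v=-f$ and $Hf=0$. Thus $f=0$.

Conversely, assume completeness. If $f$ is a root vector, then $h$ is rational, has no real poles and vanishes at infinity. If $f=\Phi g_1$ with $g_1\in C_{\rm c}(\R_+)$, then
\[
h(k)=\int_0^\infty\frac{g_1(p)(\Phi^\t g)(p)}{p^2-k^2}\d p\in\Hd^2.
\]
In both cases $h$ times a finite Blaschke product lies in $\Hd^2$, so $qFh\in\Theta\Hd^2$. This subspace is closed. By Lemma \ref{hardy}, $qFh\in\Theta\Hd^2$ for all $f$.

Given $k_0\in\R^\times$, choose $f,g\in C_{\rm c}(\R_+)$, with the support of $g$ to the left of that of $f$, such that $Fh=\langle u|g\rangle\langle w|f\rangle$ does not vanish at $k_0$. This function is continuous on $\Pi^\times$. Hence the measure of $\Theta$ does not charge a neighborhood of $k_0$, and $\Theta$ is constant.
\end{proof}

\subsection{Spectral projections}

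We say that $H$ is of \emph{finite type} if there are finitely many distinct $k_i\in\R^\times$, positive integers $n_i$ and $\eta\in]0,1[$ such that
\begin{equation}\label{type}
d(k)\asymp\prod_i\Big(\frac{|k-k_i|}{1+|k|}\Big)^{n_i},\qquad k\in\Pi^\times,\quad\Im k\le\eta|k|.
\end{equation}
The numbers $|k_i|$ are distinct by \eqref{dd}. By the equicontinuity in Lemma \ref{compact}, every non-exceptional operator is of finite type, with an empty product. Condition \eqref{type} excludes atoms of the singular measure at the points $k_i$. Hence operators of finite type have complete eigenfunctions.

\begin{proposition}\label{proj}
Let $H$ be of finite type. There are $s_j\in[2^j,2^{j+1}[$, $j\in\Z$, such that each eigenvalue lies in one of the annuli $s_j^2<|z|<s_{j+1}^2$, and the Riesz projections $P_j$ onto the eigenvalues in these annuli have the following properties.
\begin{enumerate}
\item[(i)] Their ranks are bounded, and $\sum_jP_j$ converges strongly and unconditionally.
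\item[(ii)] $\Pc=\one-\sum_jP_j$ is a projection onto the closure of $\Ran\Phi$, and
\begin{equation}\label{norms}
\|f\|^2\asymp\|\Pc f\|^2+\sum_j\|P_jf\|^2.
\end{equation}
\item[(iii)] The restriction of $H$ to $\Ran(\one-\Pc)$ has no spectrum in $\R_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{type}, the zeros of $F$ in $\Pi$ lie in the sector $\Im k>\eta|k|$, and $d\asymp1$ on its sides. Each function in the closure of $\{F_s\}$ has finitely many zeros in the compact set $\{1\le|k|\le4,\ \Im k\ge\eta|k|\}$. In particular it has none on some arc $|k|=s\in[1,2[$ of this set. By Lemma \ref{compact} and Hurwitz's theorem, we can therefore choose $s_j$ so that $d\gtrsim1$ on the boundary $\mathcal C_j$ of $\{s_j<|k|<s_{j+1},\ \Im k>\eta|k|\}$, and the number of zeros inside $\mathcal C_j$ is bounded. Both bounds are uniform in $j$. The ranks are then bounded by Theorem \ref{res}.

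We claim that the kernel $P_j(x,y)=-\frac1{\pi\i}\oint_{\mathcal C_j}R(k^2;x,y)k\d k$ satisfies
\begin{equation}\label{Pj}
|P_j(x,y)|\lesssim2^j\theta(2^jx)\theta(2^jy).
\end{equation}
If $\min(x,y)\le2^{-j}$, this follows from \eqref{uw}. Otherwise, let $x_j=M2^{-j}$, with $M$ so large that $|w(x_j,k)|\asymp1$ on and inside $\mathcal C_j$. Put $\alpha(k)=u(x_j,k)/w(x_j,k)$. The solution $(u-\alpha w)/F$ has the Cauchy data $\big(0,1/w(x_j,k)\big)$ at $x_j$, so it is holomorphic inside $\mathcal C_j$. In the contour integral we may thus replace the kernel by $\alpha w(x)w(y)/F$. On $\mathcal C_j$ the latter is $O\big(2^{-j}\e^{-\eta2^j(x+y)}\big)$. This proves \eqref{Pj}.

The boundedness of the kernel $\theta(kx)$ gives
\[
\sum_j2^j\Big(\int\theta(2^jx)|f(x)|\d x\Big)^2\asymp\int_0^\infty\Big(\int\theta(kx)|f(x)|\d x\Big)^2\d k\lesssim\|f\|^2.
\]
Hence $\sum_j|\langle f|P_jg\rangle|\lesssim\|f\|\|g\|$, and the finite sums $\sum\varepsilon_jP_j$ with $|\varepsilon_j|\le1$ are uniformly bounded. The $P_j$ annihilate one another, and $P_j\Phi=0$ by \eqref{inter}. Together with completeness, this yields (i) and the description of $\Pc$. The involutions $\Pc+\sum\pm P_j$ are uniformly bounded, so each of them preserves norms up to constants. Averaging the squared norms over the signs gives \eqref{norms}.

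For $z>0$, the inverse of $H-z$ on $\Ran P_j$ is $-\frac1{\pi\i}\oint_{\mathcal C_j}R(k^2)\frac{k\d k}{k^2-z}$. Its norm is $\lesssim(4^j+z)^{-1}$ by \eqref{twosided}. Now (iii) follows from \eqref{norms}.
\end{proof}

\subsection{Diagonalization}

We can now state the main result.

\begin{theorem}\label{main}
For an admissible pair the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H$ is not exceptional;
\item[(ii)] $\cF^+$ and $\cF^-$ are bounded;
\item[(iii)] $H$ is similar to $X^2\oplus B$, where $B$ is a closed operator on a Hilbert space with $\sigma(B)\cap\R_+=\emptyset$.
\end{enumerate}
If they hold, then $B$ can be chosen as an orthogonal sum of matrices of bounded size, and for $z\notin\sigma(H)$
\begin{equation}\label{diag}
\cF^{\mp\t}\cF^\pm=\one,\qquad\cF^\pm\cF^{\mp\t}+\sum_jP_j=\one,\qquad R(z)\Pc=\cF^\pm(X^2-z)^{-1}\cF^{\mp\t}.
\end{equation}
\end{theorem}

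\begin{proof}
The equivalence of (i) and (ii) is Lemma \ref{bounded}. Assume (i). The first identity in \eqref{diag} is \eqref{orth}. The operator $\cF^\pm\cF^{\mp\t}=\Phi(\phi_+\phi_-)^{-1}\Phi^\t$ is the identity on $\Ran\Phi$. It vanishes on $\Ran P_j$, because $\Phi^\t P_j=(P_j\Phi)^\t=0$. So it equals $\Pc$, and the third identity follows from \eqref{inter}. By \eqref{norms}, the map $f\mapsto\big(\cF^{\mp\t}f,(P_jf)_j\big)$ is an isomorphism from $L^2$ onto $L^2\oplus\bigoplus_j\Ran P_j$. It intertwines the resolvents of $H$ and $X^2\oplus\bigoplus_jH|_{\Ran P_j}$. With Proposition \ref{proj}(iii), this proves (iii).

Under (iii), $\limsup_{\epsilon\searrow0}\epsilon\|R(\lambda\pm\i\epsilon)\|$ is bounded uniformly in $\lambda>0$. By \eqref{twosided}, $d(\pm\sqrt\lambda)\gtrsim1$, which is (i).
\end{proof}

\begin{theorem}\label{normal}
$H$ is similar to a normal operator if and only if
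\begin{equation}\label{LRG}
\|R(z)\|\lesssim\dist(z,\sigma(H))^{-1},\qquad z\notin\sigma(H).
\end{equation}
In this case $H$ is not exceptional.
\end{theorem}

\begin{proof}
Necessity is clear. Assume \eqref{LRG}. By the Blaschke condition, the eigenvalues $\lambda_n$ in any compact subset of $\C^\times$ satisfy $\sum|\Im\lambda_n|<\infty$. By the Borel--Cantelli lemma, almost every $\lambda>0$ satisfies $|\lambda-\Re\lambda_n|\le|\Im\lambda_n|$ for only finitely many of them. For such $\lambda$ and small $\epsilon$ we have $\dist(\lambda\pm\i\epsilon,\sigma(H))\ge\epsilon/2$. Comparing \eqref{LRG} with \eqref{twosided}, we get $d(\pm\sqrt\lambda)\gtrsim1$. Since $d$ is continuous, $H$ is not exceptional.

By \eqref{LRG}, all poles of the resolvent are simple and their Riesz projections $P_{\{\lambda\}}$ are uniformly bounded. Each $P_j$ is a sum of boundedly many of these. Hence $\sum_j\|P_jf\|^2\asymp\sum_\lambda\|P_{\{\lambda\}}f\|^2$, and the operator $B$ of Theorem \ref{main} is similar to a diagonal one.
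\end{proof}

\subsection{Evolution, M{\o}ller operators and scattering operator}

For $H$ of finite type, let $n_\pm$ be the largest $n_i$ with $\pm k_i>0$. We put $n_\pm=0$ if there is none. By Lemma \ref{bounded}, $\cF^\pm$ is bounded if and only if $n_\mp=0$.

\begin{theorem}\label{growth}
Let $H$ be of finite type. Then $-\i H$ generates a strongly continuous group on $\Ran\Pc$, one has $\e^{-\i tH}\Phi=\Phi\e^{-\i tX^2}$, and
\[
\|\e^{-\i tH}\Pc\|\asymp(1+|t|)^{n_\pm}\qquad\hbox{for }\pm t\ge0.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: multipliers.} For a bounded function $b$ of $k>0$, let $\mn b\in[0,\infty]$ be the best constant in $\|\Phi bg\|\le\mn b\|\Phi g\|$. This quantity is subadditive and submultiplicative. By \eqref{prop} and \eqref{orth}, when $b/(\phi_+\phi_-)$ is bounded,
\begin{equation}\label{mult}
\|b\|_\infty\le\mn b\le\Big\|\Phi\frac b{\phi_+\phi_-}\Phi^\t\Big\|\lesssim\Big\|\frac b{\phi_+\phi_-}\Big\|_\infty,
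\end{equation}
and the first inequality holds for all $b$. By \eqref{inter}, $\mn{(k^2-z)^{-1}}$ is the norm of $R(z)$ on $\Ran\Pc$.

Fix $z_0<0$ outside $\sigma(H)$. If $b$ is smooth near each $|k_i|$, we can subtract from it a polynomial in $(k^2-z_0)^{-1}$ so that the difference vanishes to order $n_i$ at each $|k_i|$. Thus $\mn b$ is controlled by $\|b\|_\infty$ and finitely many derivatives near these points. In particular, $\Phi g\mapsto\Phi\e^{-\i tX^2}g$ extends to a locally bounded, hence strongly continuous, group on $\Ran\Pc$, of norm at least $1$. Its Laplace transform and \eqref{inter} identify the generator.

Choose small disjoint closed intervals $I_i$ centered at $|k_i|$. Then $\mn{\one_{I_i}}<\infty$. By \eqref{mult}, the complement of their union contributes to the group a term bounded uniformly in $t$. It remains to show that $\Lambda(t)=\mn{\one_{I_i}\e^{-\i tk^2}}$ is bounded for $tk_i<0$ and comparable to $|t|^{n_i}$ for $tk_i>0$, when $|t|$ is large. Complex conjugation of $(V,u_0)$ replaces $F(k)$ by $\overline{F(-\bar k)}$ and reverses time. So we may assume that $p=k_i>0$, and we write $I=I_i$, $n=n_i$.

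\emph{Step 2: the upper bound.} Let $\zeta=|t|(k^2-p^2)$. For $\pm t>0$ put
\[
b_t(k)=\e^{\mp\i\zeta}-Q_\pm\big((\zeta+\i)^{-1}\big),
\]
where the fixed polynomial $Q_\pm$ is chosen so that the right side vanishes to order $n$ at $\zeta=0$. Since $d(-p)>0$, \eqref{twosided} gives $\|R(p^2-\i/|t|)\|\lesssim|t|$. This means that $\mn{(\zeta+\i)^{-1}}\lesssim1$. Hence $\Lambda(t)\lesssim1+\mn{\one_Ib_t}$. On $I$ we have $|b_t|\lesssim|t|^n|k-p|^n$, and \eqref{mult} gives $\Lambda(t)\lesssim|t|^n$.

\emph{Step 3: negative times.} Let $D\subset\Pi$ be the half-disc with diameter $I$. For $t<0$, $b_t$ is holomorphic and uniformly bounded on $D$. By \eqref{mult}, it suffices to bound
\begin{equation}\label{form}
\int_Ib_t(k)\frac{k^2\langle u|f\rangle\langle u|g\rangle}{F(k)F(-k)}\d k
\end{equation}
by a constant times $\|f\|\|g\|$, for $f,g\in C_{\rm c}(\R_+)$.

Fix $x_0$ such that $w(x_0,k)\ne0$ on $\overline D$, and let $\alpha(k)=u(x_0,k)/w(x_0,k)$. For $k\in I$ let $\beta(k)=w(x_0,-k)/w(x_0,k)$. Then \eqref{split} gives
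\[
F(-k)=2\i k\alpha+\beta F(k),\qquad u=\alpha w(\cdot,k)+F(k)\frac{\beta w(\cdot,k)-w(\cdot,-k)}{2\i k}.
\]
In particular $\alpha(p)\ne0$, and we take $I$ so small that $\alpha$ has no zero on $\overline D$. On $I$ we obtain
\[
\langle u|f\rangle=A_f+FB_f,\qquad A_f(k)=\int_0^{x_0}uf\d x+\alpha(k)\int_{x_0}^\infty wf\d x.
\]
By \eqref{w}, $w-\e^{\i kx}$ is bounded in $L^2(x_0,\infty)$, locally uniformly in $k\in\Pi^\times$. Hence $\|B_f\|_{L^2(I)}+\|A_f\|_{L^2(\partial D)}\lesssim\|f\|$. Therefore \eqref{form} equals
\[
\int_I\frac{b_t}F\,\frac k{2\i\alpha}\,A_fA_g\d k+O(\|f\|\|g\|).
\]
For fixed $t$, the integrand is bounded and holomorphic in $D$, and continuous on $\overline D\setminus\{p\}$. We move the integral to the half-circle, where $b_t/F$ is bounded uniformly in $t$. This proves $\Lambda(t)\lesssim1$.

\emph{Step 4: the lower bound.} Let $z=p^2+\i\epsilon$ with small $\epsilon>0$. By \eqref{twosided}, $\|R(z)\|\asymp\epsilon^{-n-1}$. On the other hand, $R(z)(\one-\Pc)$ stays bounded by Proposition \ref{proj}(iii), and $\mn{(1-\one_I)(k^2-z)^{-1}}$ stays bounded by Step 1. By Step 3, $\Lambda(s)\le\Lambda(s-t)\Lambda(t)\lesssim\Lambda(t)$ for $0\le s\le t$. Since $(k^2-z)^{-1}=\i\int_0^\infty\e^{-\i s(k^2-z)}\d s$, we get
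\[
\epsilon^{-n-1}\lesssim\int_0^\infty\e^{-\epsilon s}\Lambda(s)\d s\lesssim\frac{\Lambda(t)}\epsilon+\epsilon^{-n-1}\int_{\epsilon t}^\infty\e^{-s}s^n\d s.
\]
Take $\epsilon=M/t$, with $M$ fixed so large that the last term can be absorbed. Then $\Lambda(t)\gtrsim t^n$ for large $t$.
\end{proof}

In the next statement, primes refer to a second admissible pair.

\begin{theorem}\label{moller}
Let $H$ and $H'$ be of finite type. If $n_\mp=n'_\pm=0$, then
\[
\slim_{t\to\pm\infty}\e^{\i tH}\Pc\,\e^{-\i tH'}\Pc'=\cF^\pm(\cF'^\mp)^\t.
\]
For $H'=H_{\rm D}$, the limit exists if and only if $n_\mp=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{growth}, both evolutions are bounded for $\pm t\ge0$. Both sides vanish on the root vectors of $H'$, so it suffices to consider vectors $\Phi'g$. Applying \eqref{prop} to both operators, we find
\[
\e^{-\i tH'}\Phi'g=\cF_{\rm D}\e^{-\i tX^2}\phi'_\mp g+o(1)=\cF^\pm\e^{-\i tX^2}\phi'_\mp g+o(1).
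\]
The limit is therefore $\cF^\pm\phi'_\mp g$, and $\phi'_\mp=(\cF'^\mp)^\t\Phi'$ by \eqref{orth}. If $n_\mp>0$, then $\|\e^{\i tH}\Pc\e^{-\i tH_{\rm D}}\|\to\infty$ as $t\to\pm\infty$, which rules out a strong limit.
\end{proof}

For non-exceptional $H$, the scattering operator of the pair $(H,H_{\rm D})$ is thus $\cF_{\rm D}\cF^{-\t}\cF^-\cF_{\rm D}=\cF_{\rm D}S(X)\cF_{\rm D}$.

\section{Some special cases}

\subsection{Asymptotically inverse square potentials}

Let $V\in L^1_{\rm loc}(\R_+)$, and assume that
\begin{equation}\label{asym}
r\int_r^{2r}\Big|V(x)-\Big(m^2-\frac14\Big)\frac1{x^2}\Big|\d x\longrightarrow0
\end{equation}
with $m=m_0$ as $r\to0$, and with $m=m_\infty$ as $r\to\infty$. We choose $\Re m_0,\Re m_\infty\ge0$. Condition \eqref{A} follows. Let $u_0$ be any nonzero solution of $Lu_0=0$.

\begin{proposition}\label{examples}
\begin{enumerate}
\item[(i)] If $\Re m_0,\Re m_\infty<1$, then $(V,u_0)$ is admissible.
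\item[(ii)] If $\Re m_0,\Re m_\infty>0$, then $xu_0'/u_0-\frac12$ has limits $\mu_0\in\{\pm m_0\}$ at $0$ and $\mu_\infty\in\{\pm m_\infty\}$ at infinity. The pair is admissible if and only if $\Re\mu_0,\Re\mu_\infty>-1$.
\item[(iii)] For an admissible pair as in (ii), $H$ is exceptional if and only if it has a spectral singularity in $\R_+$. If it has none, it is similar to the direct sum of $X^2$ and a finite matrix.
\end{enumerate}
\end{proposition}

For $0<\Re m_\infty<1$, part (iii) requires no assumption at zero energy.

\begin{proof}
Consider \eqref{system} with $k=0$. At either end, its transfer matrix from $x$ to $\tau x$ tends to $\tau^{\mathcal A}$, locally uniformly in $\tau>0$. Here $\mathcal A$ is the matrix of \eqref{system} with $x^2V$ replaced by $m^2-\frac14$. It has the eigenvalues $\frac12\pm m$ and the eigenvectors $(1,\frac12\pm m)$.

(i) Choose $a\in]0,\frac12[$ larger than $\Re m-\frac12$ for both values of $m$. For a large fixed $\tau$ we have $\|\tau^{-\mathcal A}\|<\tau^a$. Hence $\rho(x)\le\tau^a\rho(\tau x)$ for all small and all large $x$, which implies \eqref{B2}.

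(ii) We use Poincar\'e's argument for asymptotically constant recurrences. Let $\zeta_j$ be the ratio of the components of $(u_0,xu_0')$ in the eigenbasis, at $x=2^j$ or $x=2^{-j}$. With a suitable ordering of the basis, the maps $\zeta_j\mapsto\zeta_{j+1}$ converge uniformly on bounded sets to a multiplication by a number of modulus less than $1$. So either $\zeta_j\to\infty$, or $\zeta_j$ returns infinitely often to a bounded set and then tends to $0$. This gives the limits $\mu$. It follows that $\rho(2x)/\rho(x)\to2^{\frac12+\Re\mu}$, and Lemma \ref{local}(ii) gives the criterion.

(iii) Let $s\to\infty$ or $s\to0$ in \eqref{scaled}, and let $\mu=\mu_0$ or $\mu=\mu_\infty$ accordingly. Then $V_s\to(\mu^2-\frac14)x^{-2}$ in $L^1(b,\infty)$ for each $b>0$. Moreover $c_su_{0,s}\to x^{\frac12+\mu}$ in $C^1_{\rm loc}$, for some constants with $|c_s|\asymp1$. By \eqref{volterra} the Jost solutions converge together with their derivatives. As \eqref{Flim} is uniform in $s$, $c_sF_s$ converges to the Jost function of $H_\mu$, locally uniformly by Lemma \ref{compact}. This function is given by \eqref{Fmk} below with $\varsigma=0$, and has no zeros. Hence $d(k)\gtrsim1$ for all small and all large $k\in\Pi^\times$. If $F$ has no real zero, then $H$ is not exceptional and $F$ has finitely many zeros. We conclude by Theorem \ref{main}.
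\end{proof}

\begin{remark}
Limits at the ends are not necessary. Suppose only that $|x^2V(x)+\frac14|\le\mu^2$ with $0<\mu<1$. Write $u_0=x^{1/2}v(\ln x)$. Then $|v''|\le\mu^2|v|$, so the logarithm of $\mu|v|+|v'|$ is Lipschitz with constant $\mu$. This gives \eqref{B2} for every $u_0$.
\end{remark}

\subsection{The operators $H_{m,\kappa}$ and $H_0^\nu$}

Let $V=(m^2-\frac14)x^{-2}$. The operators $H_m$, $H_{m,\kappa}$ and $H_0^\nu$ of \cite[Sec.~2]{DR} correspond to
\[
u_0=x^{\frac12+m},\qquad u_0=x^{\frac12+m}+\kappa x^{\frac12-m},\qquad u_0=x^{\frac12}(\ln x+\nu).
\]
Here $\Re m>-1$ in the first case, $|\Re m|<1$ and $m\ne0$ in the second, and $m=0$ in the third. All these pairs are admissible. We have $w(x,k)=\sqrt{-2\i kx/\pi}\,K_m(-\i kx)$, where $K_m$ is the MacDonald function. Its expansion at $0$ and \eqref{Flim} give
\begin{align}
F(k)&=\frac{2\Gamma(m+1)}{\sqrt\pi}\Big(\frac{-\i k}2\Big)^{\frac12-m}\Big(1-\varsigma\Big(\frac{-\i k}2\Big)^{2m}\Big),\qquad\varsigma=\kappa\frac{\Gamma(-m)}{\Gamma(m)},\label{Fmk}\\
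F(k)&=-\sqrt{\frac{-2\i k}\pi}\,\Big(\gamma+\ln\Big(\frac{-\i k}2\Big)-\nu\Big)\label{Fnu}
\end{align}
for $H_{m,\kappa}$ and $H_0^\nu$ respectively, where $\gamma$ is Euler's constant. For $H_m$, \eqref{Fmk} holds with $\varsigma=0$.

These functions extend holomorphically across $\R^\times$ and have simple zeros. If $m\notin\i\R^\times$, then $d(k)\asymp1$ for small and large $|k|$, and there are finitely many zeros in $\Pi^\times$. If $m\in\i\R^\times$, then $d(k)\asymp|1-\varsigma(-\i k/2)^{2m}|$, which is periodic in $\ln|k|$. The zeros, if any, then form one geometric progression of ratio $\e^{\pi/|m|}$ on a ray. In all cases $H$ is exceptional if and only if $F$ has a zero in $\R^\times$. This is the definition of \cite[Sec.~5.1]{DR}.

\begin{theorem}\label{solvable}
Let $H$ be one of the operators $H_{m,\kappa}$ or $H_0^\nu$.
\begin{enumerate}
\item[(i)] The eigenfunctions of $H$ are complete for all values of the parameters.
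\item[(ii)] $H$ is similar to a normal operator if and only if it is not exceptional.
\item[(iii)] Let $m\notin\i\R^\times$. For $\pm t\ge0$, $\|\e^{-\i tH}\Pc\|$ is comparable to $1+|t|$ if $F$ has a zero on $\pm\R_+$, and is bounded otherwise. The M{\o}ller operator of $(H,H_{\rm D})$ for $t\to\pm\infty$ exists if and only if $F$ has no zero on $\mp\R_+$.
\item[(iv)] Let $m\in\i\R^\times$, and let $F$ have a zero on $\pm\R_+$. Then $\pm\i H$ generates a contraction semigroup which does not extend to a group, and
\[
\slim_{t\to\pm\infty}\e^{\i tH}\e^{-\i tH_{\rm D}}=\cF^\pm\cF_{\rm D}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The real zeros of $F$ are isolated and simple, so $\Theta$ is constant. Theorem \ref{complete} gives (i).

If $H$ is not exceptional, its eigenvalues are algebraically simple. Either there are finitely many of them, or $m\in\i\R^\times$. In the latter case the dilation by $\e^{\pi/|m|}$ preserves $\C u_0$, so $H$ is unitarily equivalent to $\e^{2\pi/|m|}H$, and all Riesz projections have the same norm. The end of the proof of Theorem \ref{normal} then gives the similarity. The converse is contained in that theorem. This proves (ii).

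In (iii), $H$ is of finite type with all $n_i=1$, and Theorems \ref{growth} and \ref{moller} apply.

For (iv), take the upper sign; the other case follows by complex conjugation. All zeros of $F$ lie on $\R_+$. Thus $\sigma(H)=[0,\infty[$ and $\cF^+$ is bounded. By \cite[Sec.~2]{DR}, each $f\in\mathcal D(H)$ equals $cu_0$ near $0$ modulo the minimal domain, for some $c\in\C$. As $V$ is real, Green's formula gives
\[
2\i\,\Im\langle\bar f|Hf\rangle=|c|^2\,W(\bar u_0,u_0).
\]
So the numerical range lies in the closed upper or the closed lower half-plane. By \eqref{twosided}, $\|R(z)\|\Im z$ is unbounded for $\Im z>0$, which excludes the lower one. By the Lumer--Phillips theorem, $\i H$ generates a contraction semigroup.

If it extended to a group, the equivalence of $H$ and $\e^{2\pi/|m|}H$ would make this group bounded on $\R$. Then $\|R(z)\|\,|\Im z|$ would be bounded, a contradiction. Finally, \eqref{inter} gives $\e^{\i tH}\cF^+=\cF^+\e^{\i tX^2}$ for $t\ge0$, and the limit follows from \eqref{prop}.
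\end{proof}

\appendix

\section{Proof of Proposition \ref{sol}}\label{app}

The potential is not a small perturbation at any scale, so for $x\le r$ we compare all solutions with $u_0$.

\begin{lemma}\label{compare}
Let $|k|y\le1$. Let $v$ and $g$ solve $Lf=k^2f$, with $[v]_t\asymp\rho(t)$ for $t\le y$. Then, for $x\le y$,
\[
\left|\frac{[g]_x}{[v]_x}-\frac{[g]_y}{[v]_y}\right|\lesssim|W(v,g)|\,\frac{y\,(y/x)^{2a}}{\rho(x)^2}.
\]
\end{lemma}

\begin{proof}
Let $x\le t\le t'\le\min(2t,y)$, and choose $\alpha$ minimizing $[g-\alpha v]_t$. By \eqref{wr} and Lemma \ref{local}(i), both $[g-\alpha v]_t$ and $[g-\alpha v]_{t'}$ are $\lesssim t|W(v,g)|/\rho(t)$. Hence the values of $[g]/[v]$ at $t$ and $t'$ differ from $|\alpha|$, and so from each other, by at most a constant times
\[
|W(v,g)|\frac t{\rho(t)^2}\lesssim|W(v,g)|\frac{t\,(t/x)^{2a}}{\rho(x)^2}.
\]
It remains to sum over $t=x,2x,4x,\dots$ up to $y$.
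\end{proof}

\begin{proof}[Proof of Proposition \ref{sol}]
Let $G(\cdot,y)$ be the solution of $Lf=0$ with $f(y)=0$ and $f'(y)=1$. Then $[G(\cdot,y)]_y=y$ and $W(u_0,G(\cdot,y))=u_0(y)$. Lemma \ref{compare} with $k=0$ and $v=u_0$ gives
\[
[G(\cdot,y)]_x\,\rho(y)\lesssim x\,(x/y)^{2a}\rho(x),\qquad y\le x.
\]
Starting from $u_0$, define $u_{n+1}(x)=\int_0^xG(x,y)u_n(y)\d y$, so that $Lu_{n+1}=-u_n$. Since $2a<1$, induction yields $[u_n]_x\le(C_1x^2)^n\rho(x)/n!$. Thus $u=\sum_n(-k^2)^nu_n$ solves $Lu=k^2u$, is entire in $k^2$, and obeys the first bound in \eqref{u}. The second bound follows for small $|kx|$, and then for $|kx|\le M$ by Lemma \ref{local}(i).

The construction of $w$ is classical \cite{N}. We set $w=\e^{\i kx}\psi$, where
\begin{equation}\label{volterra}
\psi(x)=1+\int_x^\infty\frac{\e^{2\i k(y-x)}-1}{2\i k}V(y)\psi(y)\d y,\qquad\psi'(x)=-\int_x^\infty\e^{2\i k(y-x)}V(y)\psi(y)\d y.
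\end{equation}
The fraction is bounded by $1/|k|$. By \eqref{A}, iteration converges and $|\psi|\le\exp(C/|kx|)$. This gives \eqref{w} and the continuity and holomorphy in $k$. Using \eqref{w} at a large fixed multiple of $r$, and then Lemma \ref{local}(i), we get $[w]_r\asymp1$.

For $M^{-1}\le|k|,|k'|\le M$ and $1\le x\le y$, the factors in front of $V\psi$ in \eqref{volterra} change by $O\big((|k-k'|y)^{1/2}\big)$ when $k$ is replaced by $k'$. Since $\int_1^\infty y^{1/2}|V|\d y\lesssim1$ by \eqref{A}, Gronwall's inequality gives the H\"older bound.

Now apply Lemma \ref{compare} with $v=u$, $g=w$ and $y=r$. By \eqref{wr}, $r|W(u,w)|\lesssim\rho(r)$. Hence, by \eqref{B2},
\[
\rho(x)[w]_x\lesssim\frac{\rho(x)^2}{\rho(r)}+\rho(r)\Big(\frac rx\Big)^{2a}\lesssim\rho(r)|kx|^{-2a},
\]
which completes \eqref{w0}.

The bound \eqref{g} follows from Gronwall's inequality applied to
\[
g(x)=g(r)\cos k(x-r)+g'(r)\frac{\sin k(x-r)}k+\int_r^x\frac{\sin k(x-y)}kV(y)g(y)\d y,
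\]
because $|k|^{-1}\int_r^\infty|V|\le C$. Finally, for $k\in\Pi$ and large $b$, the second solution $w(x)\int_b^xw^{-2}$ is asymptotic to a nonzero multiple of $\e^{-\i kx}$. So only the multiples of $w$ are square integrable near infinity.
\end{proof}

\end{document}
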